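\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exm}{Example}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Nonlinear Local Projections with Convex Weights:\\ the Feasible, the Rare, and the Infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear local projection onto an observed shock estimates a convex average of marginal effects even if the true response is nonlinear. This paper determines which nonlinear specifications share the property, for any joint distribution of a scalar shock and controls. A finite-dimensional specification can be fitted with nonnegative weights by some regular estimator if and only if it has a basis of monotone regressors, none of which is a function of the others and the controls. An explicit estimator then does so with the least variance under homoskedasticity. I also classify the specifications, of finite or infinite dimension, for which least squares has nonnegative weights. The linear result is the one-regressor case, and it survives the removal of two of its regularity conditions.
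\end{abstract}

\section{Introduction}

Many questions in macroeconomics are about nonlinearities: whether contractionary shocks matter more than expansionary ones, large shocks more than small ones, or shocks in recessions more than shocks in booms. The usual way to answer them is to add nonlinear terms to a local projection. The resulting specification is still an approximation, so it matters what it estimates when it is wrong.

For the linear specification the answer is reassuring. Kolesár and Plagborg-Møller (2025, henceforth KP) show in their Proposition 1 that the slope in a regression of an outcome $Y$ on a continuously distributed shock $X$ equals
\begin{equation}\label{eq:kp}
\int \omega_X(x)g'(x)\,dx,\qquad \omega_X(x)=\frac{\cov(\ind{X\ge x},X)}{\var(X)}\ge 0,
\end{equation}
where $g(x)=E[Y\mid X=x]$. Besides moment conditions, they assume that $g$ is locally absolutely continuous and that $\int\omega_X|g'|<\infty$. Because the weights are nonnegative, an increasing response is never reported as decreasing. KP extend this to full interactions with a binary state, and show that it fails for least squares with a quadratic term. That leaves two questions. Which specifications have the property? And when least squares lacks it, can another estimator restore it?

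This paper answers both. The first result says what is \emph{feasible}. A specification admits a regular estimator that is consistent when the specification is right, and never reverses signs when it is wrong, if and only if it has a basis of increasing regressors none of which is a function of the others and the controls. The estimator regresses the outcome on one regressor at a time, controlling nonparametrically for the rest. Piecewise linear specifications can be repaired in this way. With a continuous shock, polynomials and cubic splines cannot be repaired by any regular estimator, and neither can linear interactions with a continuous state.

The second result shows that the property is \emph{rare} for least squares. The control values must split into cells. Within a cell, the specification has either one monotone regressor or a system of step functions whose jumps follow a zigzag pattern and satisfy explicit balance equations. If there are no controls and the property is to hold across shock distributions, as in \eqref{eq:kp}, only two regressions remain: one monotone regressor, or dummies for a partition into intervals.

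The third result covers \emph{infinite}-dimensional specifications. Whenever least squares preserves signs, the fitted marginal effects are a conditional expectation of the true ones, taken under the weights \eqref{eq:kp} of a single monotone regressor. Formula \eqref{eq:kp} is the case of conditioning on nothing. For a Gaussian shock, exactly three specifications nest the linear one and preserve signs.

Finally, the weighted average representation needs neither absolute continuity nor integrability of $\omega_Xg'$. All results concern population estimands and a scalar shock. I do not study inference.

\paragraph{Literature.}
Formula \eqref{eq:kp} originates with Yitzhaki (1996) and was brought to local projections by Rambachan and Shephard (2021). Subsequent work examines particular nonlinear specifications. Caravello and Martínez Bruera (2024) and Bousquet (2025) study terms that capture sign and size effects. Winkler (2026) and David et al.\ (2026) study continuous states. Kitagawa, Wang, and Xu (2025) recover positive weights by restricting $g$, which I leave unrestricted. For a single coefficient, Hines, Diaz-Ordaz, and Vansteelandt (2023), Kunievsky (2025), and Yu (2026) analyze the signs of the weights and their efficient choice; the one-regressor case of the variance bound in Proposition~\ref{p:any} appears there. The role of a correctly specified propensity score is known from Blandhol et al.\ (2022), Goldsmith-Pinkham, Hull, and Kolesár (2024), and KP's Proposition 7. To my knowledge, no earlier work characterizes the specifications themselves.

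In approximation theory, Chalmers and Prophet (1998) tie the existence of shape-preserving operators to simplicial cones, and Mupasiri and Prophet (2010) show how hard it is for projections to preserve monotonicity. The first step in the proof of Proposition~\ref{p:any} is a version of their simplicial cone argument. The balance equations below are the lumpability conditions of Kemeny and Snell (1960) for a birth--death chain, and the zigzags resemble Walsh's (1975) description of the Markov functions of Brownian motion.

\paragraph{Outline.}
Section~\ref{s:frame} gives the definitions. Section~\ref{s:any} treats arbitrary estimators, Section~\ref{s:ols} least squares, and Section~\ref{s:inf} infinite-dimensional specifications. Section~\ref{s:rep} states the representation lemma on which these rest, and Section~\ref{s:concl} concludes. Proofs are in the appendix.

\section{Framework}\label{s:frame}

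\subsection{Model}

Fix a horizon and drop time subscripts. Let $Y$ be the outcome, $X$ a scalar shock, and $W$ a vector of controls. Suppose $Y=y(X,\xi)$, where the other determinants $\xi$ are independent of $X$ given $W$. Then
\[
g(x,w)\equiv E[Y\mid X=x,W=w]=E[y(x,\xi)\mid W=w],
\]
so increments of $g$ in $x$ are average causal effects. The distribution of $(X,W)$ is arbitrary. ``No controls'' means that $W$ is constant.

Let $L^2$ denote the square-integrable functions of $(X,W)$, and $L^2(W)$ those that depend on $W$ alone. Call $g\in L^2$ \emph{increasing} if, for almost every $w$, $g(\cdot,w)$ is nondecreasing on a set of conditional probability one. Let $K$ be the cone of increasing functions.

It is sometimes convenient to measure the shock by its \emph{rank}. Write $X=Q(U,W)$, where $Q(\cdot,w)$ is the conditional quantile function and $U$ is uniform on $(0,1)$ and independent of $W$. Every function of $(X,W)$ is then a function of $(U,W)$, and I use the same symbol for both.

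\subsection{Specifications and estimands}

A \emph{specification} is a working model
\begin{equation}\label{eq:spec}
Y=\varphi(X,W)'\beta+\gamma(W)+\text{residual},\qquad \beta\in\mathbb R^k,\quad\gamma\in\Gamma .
\end{equation}
Here $\varphi_1,\dots,\varphi_k\in L^2$, the matrix $\Sigma\equiv E[\var(\varphi\mid W)]$ is nonsingular, and $\Gamma$ is a closed subspace of $L^2(W)$. A \emph{change of basis} replaces $\varphi$ by $k$ linearly independent combinations of its elements and adjusts the coefficients to match. I write $\varphi_{-j}$ for the regressors other than $\varphi_j$.

Hold fixed the joint distribution of $(X,W)$ and the error $Y-g(X,W)$. The probability limit of an estimator of $\beta$ is then a function of $g$, so an \emph{estimand} is a map $b\colon L^2\to\mathbb R^k$, not necessarily linear. Call it \emph{robust} if it is
\begin{enumerate}[(R1)]
\item \emph{consistent}: $b(\varphi'\beta+\gamma)=\beta$ for all $\beta\in\mathbb R^k$ and $\gamma\in\Gamma$;
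\item \emph{regular}: there is $\alpha\in(L^2)^k$ with $\lim_{\tau\downarrow0}b(\tau g)/\tau=E[\alpha g]$ for all $g\in L^2$;
\item \emph{sign-preserving}: $\varphi'b(g)\in K$ for all $g\in K$.
\end{enumerate}
Condition (R2) is differentiability at a single point. It holds for least squares and for instrumental variables with square-integrable instruments. It excludes devices such as constraining the fit to be monotone precisely when $g$ is monotone. Condition (R3) says that if no true effect is negative, then no fitted effect is negative.

\section{The feasible: arbitrary estimators}\label{s:any}

\subsection{Characterization}

The following proposition extends \eqref{eq:kp} to every specification for which an extension exists.

\begin{prop}\label{p:any}
Specification \eqref{eq:spec} admits a robust estimand if and only if, after a change of basis,
\begin{equation}\label{eq:cond}
\varphi_j\in K\quad\text{and}\quad e_j\equiv\varphi_j-E[\varphi_j\mid\varphi_{-j},W]\neq0\qquad\text{for } j=1,\dots,k.
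\end{equation}
In that case:
\begin{enumerate}[(i)]
\item The basis in \eqref{eq:cond} is unique up to order and positive scale, and $\varphi'\beta\in K$ if and only if all $\beta_j\ge0$.
\item The estimand $b_j^*(g)\equiv E[e_jg]/E[e_j^2]$ is robust. If $g$ is right-continuous and of locally bounded variation in $x$, then, in the sense of Lemma~\ref{l:rep},
\[
b_j^*(g)=E\left[\int\omega_j(x,W)\,dg(x,W)\right],\qquad
\omega_j(x,W)\equiv\frac{E[\ind{X\ge x}e_j\mid W]}{E[e_j^2]}\ge0 .
\]
\item Every robust estimand satisfies $E[\alpha_j\mid\varphi_{-j},W]=0$ and $E[\alpha_j^2]\ge1/E[e_j^2]$, with equality only if $\alpha_j=e_j/E[e_j^2]$.
\end{enumerate}
\end{prop}

With $\varphi=X$ and no controls, part (ii) is \eqref{eq:kp}. In general, $b_j^*$ is the coefficient in a partially linear regression of $Y$ on $\varphi_j$ that is nonparametric in $(\varphi_{-j},W)$. Given $W$, the level sets of $\varphi_{-j}$ are intervals. So the estimand uses only the intervals on which the other regressors are flat, and gives each its own intercept.

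The fitted effect per unit of moving the shock from $x$ to $x'$ has the weight function $\sum_j\omega_j\{\varphi_j(x',w)-\varphi_j(x,w)\}/(x'-x)$. This is nonnegative and does not depend on the outcome or the horizon. If the specification nests the linear one, it integrates to one, as one sees by taking $g=X$. Every fitted effect is then a convex average of true marginal effects.

Part (iii) measures the cost. With independent observations, a correct specification, and constant error variance $\sigma^2$, the estimator with instruments $\alpha$ has asymptotic variance $\sigma^2E[\alpha_j^2]$ for $\beta_j$. The estimand $b^*$ minimizes this for all $j$ at once. Serial dependence can change such rankings even when $k=1$ (see ``When Are Local Projection Weights Optimal?'', 2026).

\subsection{Examples}

\begin{exm}[Asymmetric responses]
Let $X\sim N(0,1)$, with regressors $\min\{X,0\}$ and $\max\{X,0\}$ and an intercept. Write $\kappa=\sqrt{2/\pi}$, and let $\Phi$ be the normal distribution function. The least squares slope for positive shocks is $\cov(g,X)+\cov(g,|X|)/(1-\kappa^2)$. Its weight on the marginal effect at $x<0$ is
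\[
\kappa\{\Phi(x)-\kappa\Phi'(x)\}/(1-\kappa^2),
\]
which is negative for all $x\le-0.7$. Yet \eqref{eq:cond} holds, and $b^*$ is obtained by adding the dummy $\ind{X\ge0}$ to the regression and reporting the two slopes. The variance factor $E[\alpha_j^2]$ rises from $1+1/(1-\kappa^2)$ to $2/(1-\kappa^2)$, a ratio of $\pi/(\pi-1)$. Standard errors thus grow by 21\%, and no robust estimand does better. Any linear spline is repaired in the same way, with one dummy per segment.
\end{exm}

\begin{exm}[Polynomials and smooth splines]
Let $X$ have no atoms, and suppose there are no controls. Condition \eqref{eq:cond} requires an interval of positive probability on which $\varphi_{-1}$ is constant, so that the regressors and the constant span at most two dimensions there. But $1,x,x^2$ are linearly independent on every such interval. Hence no specification containing $x$ and $x^2$ has a robust estimand. The failure in KP's Proposition 2 is therefore shared by all consistent regular estimators and all atomless shock distributions.
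\end{exm}

\begin{exm}[Continuous states]
Take the regressors $X$ and $SX$, where $S$ is a bounded function of $W$ with essential infimum $s_0$ and supremum $s_1>s_0$, and $\var(X\mid W)>0$. By part (i), the only candidate basis is $(S-s_0)X$ and $(s_1-S)X$. It satisfies \eqref{eq:cond} if and only if $S$ has atoms at both $s_0$ and $s_1$. Smooth transition specifications with a continuously distributed transition variable thus have no robust estimand.
\end{exm}

\section{The rare: least squares}\label{s:ols}

\subsection{Classification}

Least squares satisfies (R1) and (R2), so only (R3) is at issue. The answer involves the following configuration. Say that two or more increasing regressors $\{\varphi_j\}_{j\in B}$ form a \emph{balanced staircase} on a set $\mathcal W$ of control values if there are constants $q_{jl}$ such that, for almost every $w\in\mathcal W$:
\begin{enumerate}[(S1)]
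\item As functions of the rank, the regressors are nonconstant step functions. Their jump points $\dots<t_i<t_{i+1}<\dots$ do not accumulate in $(0,1)$. Exactly one regressor jumps at $t_i$. Call its index the \emph{label} $c(i)$, and let $d_i>0$ be the size of the jump.
\item With $\bar\omega(u)=\cov(\ind{U\ge u},\sum_{j\in B}\varphi_j\mid W=w)$,
\begin{equation}\label{eq:bal}
\sum_{i'=i\pm1:\;c(i')=l}\frac{\bar\omega(t_{i'})}{|t_{i'}-t_i|}=q_{c(i)l}\,d_i
\qquad\text{for all $i$ and all } l\in B\setminus\{c(i)\}.
\end{equation}
\end{enumerate}
The points, labels, and jump sizes may depend on $w$, but the $q_{jl}$ may not.

\begin{prop}\label{p:ols}
The least squares estimand in \eqref{eq:spec} is sign-preserving if and only if both of the following hold.
\begin{enumerate}[(a)]
\item $E[\varphi_j\mid W]\in\Gamma$ for every $j$.
\item After a change of basis, the regressors are increasing and split into blocks $B$, with associated disjoint sets $\mathcal W_B$ of control values. The regressors in $B$ do not vary with the shock outside $\mathcal W_B$, and each block is a single regressor or a balanced staircase on $\mathcal W_B$.
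\end{enumerate}
The blocks can be chosen, and the regressors of each staircase numbered $1,\dots,m$, so that the labels zigzag: the sequence $c(i)$ consists of alternating runs $1,\dots,m$ and $m,\dots,1$, and the label at which two runs meet is listed once or twice.
\end{prop}

\begin{exm}[Staircases]
Suppose there are no controls. If each regressor jumps once, \eqref{eq:bal} merely defines the $q_{jl}$, and the regression is one on bin dummies. The next simplest pattern is $1,2,1$, in which one regressor jumps at $t_1$ and $t_3$ and the other at $t_2$. Then \eqref{eq:bal} reduces to $d_1(t_2-t_1)=d_3(t_3-t_2)$. For the regressors $\ind{X>1}-\ind{X<-1}$ and $\ind{X>0}$, this says that $\Pr(-1\le X\le0)=\Pr(0<X\le1)$.
\end{exm}

\subsection{Two consequences}

Staircases cannot occur if the regressors are continuous functions of the rank.

\begin{cor}\label{c:cont}
Suppose the regressors are continuous in $x$ and the conditional support of $X$ is almost surely an interval. Then least squares is sign-preserving if and only if (a) holds and, in some basis of increasing regressors, at most one regressor varies with the shock at almost every $w$.
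\end{cor}

So the fully interacted regression with finitely many states, with the shock possibly replaced by a monotone transformation that may depend on the controls, is the only continuous example.

Formula \eqref{eq:kp} holds for every shock distribution, whereas a zigzag with a turn needs a coincidence among bin probabilities. This yields a converse to KP's result.

\begin{cor}\label{c:free}
Suppose there are no controls and the regression has an intercept. Least squares is sign-preserving under every distribution of $X$ whose density relative to the given one is bounded and bounded away from zero if and only if the specification is spanned either by a constant and one increasing function, or by the indicators of a partition of $\mathbb R$ into intervals.
\end{cor}

\section{The infinite: nonparametric specifications}\label{s:inf}

Now let $V$ be any closed subspace of $L^2$, such as an additive or a varying coefficient model. The least squares fit is the orthogonal projection $Pg$ of $g$ onto $V$. Call $V$ sign-preserving if $PK\subseteq K$.

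For $\psi\in K$ with $E[\psi\mid W]=0$, define on the rank scale
\[
\bar\omega(u,w)=\cov(\ind{U\ge u},\psi\mid W=w),\qquad
\mu(du,dw)=\bar\omega(u,w)\,d\psi(u,w)\Pr(W\in dw).
\]
The measure $\mu$ has total mass $E[\psi^2]$. Up to scale, it is the weighting scheme \eqref{eq:kp} for a regression on $\psi$ alone. For bounded $f(u,w)$, let $Jf$ be the function with $E[Jf\mid W]=0$ and $d(Jf)=f\,d\psi$. Thus $f$ is the marginal effect of $Jf$ per unit of $\psi$. Finally, let
\[
Rf(u,w)=\cov(\ind{U\ge u},Jf\mid W=w)/\bar\omega(u,w),
\]
the Wald estimand that compares shocks above and below rank $u$.

\begin{prop}\label{p:inf}
\begin{enumerate}[(i)]
\item $V$ is sign-preserving if and only if
\begin{equation}\label{eq:V}
V=\Gamma\oplus\overline{\{Jf\colon f\in L^\infty(\mathcal G,\mu)\}}
\end{equation}
for a closed subspace $\Gamma\subseteq L^2(W)$, a function $\psi$ as above, and a $\sigma$-field $\mathcal G$ of measurable sets of pairs $(u,w)$ such that $R$ maps $L^\infty(\mathcal G,\mu)$ into itself. In that case
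\begin{equation}\label{eq:ce}
P(Jf)=J\,E_\mu[f\mid\mathcal G]\qquad\text{for all bounded } f.
\end{equation}
If $X\in V$, one may take $\psi=X-E[X\mid W]$.
\item Suppose there are no controls and $V$ contains a nonconstant function. Then $V$ is sign-preserving if and only if it is the closure of the union of an increasing sequence of finite-dimensional specifications that satisfy the conditions of Proposition~\ref{p:ols}.
\end{enumerate}
\end{prop}

When $\mathcal G$ is trivial and $\psi$ is the centered shock, \eqref{eq:ce} is \eqref{eq:kp}. Part (ii) says that without controls, infinite dimensions add only limits of staircases. With controls, the criterion is the invariance condition in part (i), which is less explicit. For a given shock distribution it can be very restrictive.

\begin{cor}\label{c:gauss}
Let $X\sim N(0,1)$, with no controls. Exactly three sign-preserving closed subspaces contain $1$ and $x$: the linear functions, the constants plus the odd functions, and all of $L^2$.
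\end{cor}

\section{Weighted averages under weaker regularity conditions}\label{s:rep}

The link between sign preservation and weights is the following lemma. For nonnegative weights, it extends KP's Lemmas 1 and 2. Write $z_+=\max\{z,0\}$.

\begin{lem}\label{l:rep}
Let $a$ and $g$ be functions of $(X,W)$ with $E[|a|(1+|g|)]<\infty$ and $E[a\mid W]=0$, and suppose $\omega(x,W)\equiv E[\ind{X\ge x}a\mid W]\ge0$. For almost every $w$, let $g(\cdot,w)$ be right-continuous and of locally bounded variation on an interval $I_w$ that has conditional probability one. Then
\[
E[ag]=\lim_{\varepsilon\downarrow0}E\left[\int_{I_W}(\omega(x,W)-\varepsilon)_+\,dg(x,W)\right].
\]
One may set $\varepsilon=0$ if $g$ is nondecreasing in $x$ or if $E[\int\omega\,|dg|]<\infty$.
\end{lem}

Taking $a=(X-E[X])/\var(X)$ gives \eqref{eq:kp} under KP's moment conditions, with two improvements. First, $g$ may jump, as it does when the shock itself triggers a change of regime. Second, the integrability condition is gone. For instance, $g(x)=x+\sin(e^{x^2})$ violates that condition under a standard normal shock, but the lemma applies.

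\section{Conclusion}\label{s:concl}

The causal interpretation of linear local projections extends to a nonlinear specification exactly when its regressors can be chosen monotone and each varies somewhere on its own. Even then, least squares rarely delivers the extension. A researcher who wants to measure sign or size dependence with convex weights can use a piecewise linear specification with a separate intercept for each segment. For polynomials in a continuous shock and for linear interactions with a continuous state, no regular estimator offers the same guarantee.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{l:rep}}

Fix $w$, and let $F$ be the conditional law of $X$. Put $\omega_\varepsilon=(\omega-\varepsilon)_+$. For $x<x'$,
\[
|\omega_\varepsilon(x)-\omega_\varepsilon(x')|\le|\omega(x)-\omega(x')|\le\int_{[x,x')}|a|\,dF,
\]
and $\omega_\varepsilon$ vanishes at $\pm\infty$. By the Radon--Nikodym theorem, $\omega_\varepsilon(x)=\int_{[x,\infty)}a_\varepsilon\,dF$ for some $a_\varepsilon$ with $|a_\varepsilon|\le|a|$ and $\int a_\varepsilon\,dF=0$.

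There are $x_1\le x_2$ in $I_w$ such that $\omega_\varepsilon=0$ outside $(x_1,x_2]$. Indeed, an endpoint of $I_w$ that belongs to $I_w$ can be used directly, and $\omega$ tends to zero at one that does not. Hence $a_\varepsilon=0$ almost everywhere outside $[x_1,x_2]$. On that interval $g$ has bounded variation, so Fubini's theorem gives
\[
\int a_\varepsilon g\,dF=\int_{[x_1,x_2]} a_\varepsilon(z)\int_{(x_1,z]}dg\,dF(z)=\int\omega_\varepsilon\,dg .
\]
Since $\omega_\varepsilon\to\omega$ pointwise, $\int a_\varepsilon f\,dF\to\int af\,dF$ when $f$ is a linear combination of indicators of half-lines $[x,\infty)$. Such $f$ are dense in $L^1(|a|\,dF)$ and $|a_\varepsilon|\le|a|$, so the convergence also holds for $f=g$. Now take expectations over $W$, using the dominating function $E[|ag|\mid W]$. The last claim follows by monotone or dominated convergence. \qed

\subsection{Auxiliary lemma}

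Conditioning on $(X,W)$ averages a function of $(U,W)$ over the intervals on which $Q(\cdot,W)$ is constant, and so preserves monotonicity. Thus a map $g\mapsto\varphi'E[\alpha g]$, or an orthogonal projection onto $V\subseteq L^2$, preserves increasing functions of $(X,W)$ if and only if it preserves increasing functions of $(U,W)$. From here on I work in $L^2(U,W)$, with inner product $\ip\cdot\cdot$, and $K$ denotes its cone of increasing functions, taken right-continuous in $u$. Define
\[
H=\{a\colon E[a\mid W]=0\},\qquad Ta(u,w)=\int_u^1a(v,w)\,dv,\qquad K^*=\{a\colon\ip ag\ge0\ \text{for all } g\in K\}.
\]
For $a\in H$ and almost every $w$, $Ta(\cdot,w)$ is continuous, vanishes at $0$ and $1$, and satisfies $-(Ta)''=da$ in the sense of distributions. Supports of measures are taken in $(0,1)$.

\begin{lem}\label{l:aux}
\begin{enumerate}[(i)]
\item $K^*=\{a\in H\colon Ta\ge0\}$, $K^{**}=K$, and $K\cap(-K)=L^2(W)$.
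\item For $a\in H$, the function $a^\oplus\equiv a\ind{Ta>0}$ lies in $H$, and $Ta^\oplus=(Ta)_+$. Thus $H$, ordered by $K^*$, is a vector lattice.
\item $\ip av=E[\int Ta\,dv]$ for $a\in H$ and $v\in K$.
\item For $v\in K\cap H$, $Tv(u)=\int(\min\{u,t\}-ut)\,dv(t)$. Given $w$, $Tv$ is therefore positive on $(0,1)$ unless $v$ is constant, and two nonconstant increasing functions have positive covariance.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Testing against $\pm\gamma(W)$ and $\ind{U\ge u}\ind{W\in D}$ shows that $a\in K^*$ implies $a\in H$ and $Ta\ge0$. The converse is Lemma~\ref{l:rep} with $U$ in place of $X$. Almost everywhere limits preserve monotonicity, so the convex cone $K$ is closed and $K^{**}=K$. The last identity is clear. (ii) This is the chain rule for the positive part of an absolutely continuous function. (iii) Apply Lemma~\ref{l:rep} to $a^\oplus$ and $a^\oplus-a$, which lie in $K^*$, and subtract. (iv) Apply (iii), given $w$, to $a=\ind{U\ge u}-(1-u)$, and then to $a=v$.
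\end{proof}

\subsection{Proof of Proposition~\ref{p:any}}

\emph{Sufficiency and parts (i)--(ii).} Assume \eqref{eq:cond}, and let $g\in K$. Given $(\varphi_{-j},W)$, both $\varphi_j$ and $g$ are nondecreasing functions of $U$. So $E[e_jg]=E[\cov(\varphi_j,g\mid\varphi_{-j},W)]\ge0$. This gives (R3) and $\omega_j\ge0$. Also $e_j$ is orthogonal to $\varphi_{-j}$ and to $L^2(W)$, and $E[e_j\varphi_j]=E[e_j^2]$, which gives (R1). Condition (R2) is immediate, and the representation is Lemma~\ref{l:rep}.

If $\varphi'\beta\in K$, then $\beta=b^*(\varphi'\beta)\ge0$. Hence the $\varphi_j$ generate the extreme rays of $K\cap\operatorname{span}(\varphi)$, which proves (i).

\emph{Necessity, step 1: a monotone basis.} Let $b$ be robust, and put $\Pi g=\varphi'E[\alpha g]$. By (R1) and (R2), $E[\alpha\varphi']$ is the identity, so $\Pi$ is idempotent. By (R2), (R3), and closedness of $K$, $\Pi K\subseteq K$. In particular $\Pi$ maps $L^2(W)=K\cap(-K)$ into itself. Since $\Sigma$ is nonsingular, this forces $E[\alpha\gamma]=0$ for all $\gamma\in L^2(W)$. So $\mathcal A\equiv\operatorname{span}(\alpha)\subseteq H$.

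The adjoint $\Pi^*a=\alpha'E[\varphi a]$ is a projection onto $\mathcal A$ that preserves $K^*$. For $a\in\mathcal A$, the element $\Pi^*a^\oplus$ dominates $a$ and $0$ in the order given by $K^*$. Any $z\in\mathcal A$ that dominates both also dominates $a^\oplus$, so $z=\Pi^*z$ dominates $\Pi^*a^\oplus$. Thus $\mathcal A$ is a vector lattice with the closed positive cone $\mathcal A\cap K^*$.

Yudin's theorem states that a finite-dimensional vector lattice with a closed positive cone has a basis whose nonnegative combinations are exactly that cone (Aliprantis and Tourky, 2007, Chapter 3). Change basis so that $\alpha_1,\dots,\alpha_k$ is such a basis and $\varphi$ is dual to it. This leaves $\Pi$ unchanged. For $a\in K^*$, we have $\Pi^*a\in K^*$, so its coordinates $E[\varphi_ja]$ are nonnegative. Hence $\varphi_j\in K^{**}=K$.

\emph{Necessity, step 2, and part (iii).} Let $f(\varphi_{-j},W)$ be bounded, and 1-Lipschitz in $\varphi_{-j}$ for the $\ell^1$ norm. Then $\sum_{l\ne j}\varphi_l\pm f\in K$. Since $\alpha_j\in K^*$ is orthogonal to $\sum_{l\neq j}\varphi_l$, it follows that $E[\alpha_jf]=0$. Bounded Lipschitz functions determine finite signed measures, so $E[\alpha_j\mid\varphi_{-j},W]=0$. Therefore
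\[
1=E[\alpha_j\varphi_j]=E[\alpha_je_j].
\]
Thus $e_j\neq0$, which proves \eqref{eq:cond}. The Cauchy--Schwarz inequality and the uniqueness in (i) give (iii). \qed

\subsection{Proof of Proposition~\ref{p:ols}}

Let $\pi$ be the projection of $\varphi$ onto $\Gamma$. Least squares has $\alpha=A(\varphi-\pi)$, where $A^{-1}=E[(\varphi-\pi)(\varphi-\pi)']$. Write $\tilde\varphi=\varphi-E[\varphi\mid W]$.

\emph{Necessity.} By Proposition~\ref{p:any}(iii), $E[\alpha\mid W]=0$. Hence $\pi=E[\varphi\mid W]$, which is (a), and $A=\Sigma^{-1}$. Use the basis \eqref{eq:cond}, with any scaling, so that $\alpha_j\in K^*$. Put $\omega_j=T\alpha_j\ge0$, $\bar\omega_j=T\tilde\varphi_j$, and $S_j=\supp d\varphi_j(\cdot,w)$. For almost every $w$,
\begin{equation}\label{eq:three}
-\omega_l''=\sum_jA_{lj}\,d\varphi_j,\qquad
\bar\omega_j=\sum_l\Sigma_{jl}\,\omega_l,\qquad
\omega_l=0\text{ on }S_j\text{ for }l\ne j .
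\end{equation}
The last statement follows from $\ip{\alpha_l}{\varphi_j}=0$, Lemma~\ref{l:aux}(iii), and continuity. On $S_j$ we get $\Sigma_{jj}\omega_j=\bar\omega_j>0$. So the sets $S_j$ are disjoint.

\emph{Step 1: the regressors are step functions.} Write $j\sim l$ if $j\ne l$ and $A_{jl}\ne0$. Suppose $j\sim l$ and $u\in S_j$. Take an open interval $N\ni u$ that meets no other support. On $N$, $-\omega_l''=A_{lj}\,d\varphi_j$ is a nonzero measure of one sign, and $\omega_l$ attains its minimum, zero, at $u$. A concave function with an interior minimum is constant. So $A_{lj}<0$ and $\omega_l$ is convex on $N$.

Then $\omega_l$ vanishes between any two points of $S_j\cap N$, and so does $d\varphi_j$. Thus $S_j\cap N$ has at most two points. As $S_j$ is closed, it has no accumulation point in $(0,1)$. Moreover $S_l\ne\emptyset$. Otherwise $\omega_l$ would vanish on all the supports and be affine between them, and so would be identically zero, contrary to $\omega_l''\neq0$ on $N$.

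\emph{Step 2: blocks.} Let the blocks be the connected components of the graph $\sim$. By Step 1, at almost every $w$ either all supports in a block $B$ are empty or none is. Let $\mathcal W_B$ be the set where none is. Since $A$ is block diagonal, so is $\Sigma$. By Lemma~\ref{l:aux}(iv), the sets $\mathcal W_B$ are therefore disjoint up to null sets. Every block with two or more elements satisfies (S1).

\emph{Step 3: balance.} In such a block, $\omega_l$ is affine between jump points, and $\omega_l(t_i)>0$ exactly when $c(i)=l$. At a point with $c(i)=j\ne l$, the change in its slope is, by \eqref{eq:three},
\begin{equation}\label{eq:kink}
\sum_{i'=i\pm1:\;c(i')=l}\frac{\omega_l(t_{i'})}{|t_{i'}-t_i|}=-A_{lj}d_i .
\end{equation}
Also $\bar\omega=\sum_{l\in B}s_l\omega_l$, where $s_l=\sum_{j\in B}\Sigma_{jl}>0$. So $\bar\omega(t_{i'})=s_l\omega_l(t_{i'})$ when $c(i')=l$, and \eqref{eq:bal} holds with $q_{jl}=-s_lA_{lj}$.

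\emph{Step 4: zigzag.} By \eqref{eq:kink}, a jump labeled $j$ has a neighbor labeled $l\ne j$ if and only if $j\sim l$. A jump has at most two neighbors, so the graph on $B$ is a path or a cycle.

Suppose it is a cycle. Then every jump has two neighbors, whose labels differ from its own and from each other. In particular there are infinitely many jumps. For $c(i)=j$ and $c(i+1)=l$, equation \eqref{eq:kink} at $t_i$ and at $t_{i+1}$ gives
\[
d_i\,\omega_j(t_i)=\frac{\omega_j(t_i)\,\omega_l(t_{i+1})}{|A_{jl}|(t_{i+1}-t_i)}=d_{i+1}\,\omega_l(t_{i+1}).
\]
So $\sum_{j\in B}\int\omega_j\,d\varphi_j$ is a sum of infinitely many equal positive terms on $\mathcal W_B$, a set of positive probability. But its expectation is $\sum_{j\in B}\ip{\alpha_j}{\varphi_j}=|B|$, a contradiction.

So the graph is a path. Number its vertices $1,\dots,m$ in order. A jump labeled $j$ with $1<j<m$ has neighbors labeled $j-1$ and $j+1$. A jump labeled $1$ has a neighbor labeled $2$, and its other neighbor, if any, is labeled $1$ or $2$. The label $m$ is symmetric. This is the stated pattern.

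\emph{Sufficiency.} Under (a), $\alpha$ is the basis of $\operatorname{span}(\tilde\varphi)$ dual to $\varphi$. It suffices to find, for each $l$, some $a_l\in K^*\cap\operatorname{span}(\tilde\varphi)$ that is orthogonal to $\varphi_{-l}$ and has $\ip{a_l}{\varphi_l}>0$. Then $\alpha_l$ is a positive multiple of $a_l$, and every $g\in K$ has nonnegative coefficients. For a singleton block, take $a_l=\tilde\varphi_l$.

For a staircase $B$ and $w\in\mathcal W_B$, let $\omega_l$ interpolate linearly the values $\bar\omega(t_i)\ind{c(i)=l}$ at the points $t_i$ and the value zero at $0$ and $1$. Then $\omega_l\ge0$ and $\sum_{l\in B}\omega_l=\bar\omega$, so $\omega_l$ tends to zero at both ends. By \eqref{eq:bal}, its slope rises by $q_{jl}d_i$ at a jump labeled $j\ne l$. The slope of $\bar\omega$ falls by $d_i$ at every jump. So at a jump labeled $l$, the slope of $\omega_l$ falls by $(1+\sum_{j\ne l}q_{lj})d_i$. With sums over $B$, put
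\[
a_l=\Big(1+\sum_{j\ne l}q_{lj}\Big)\tilde\varphi_l-\sum_{j\ne l}q_{jl}\tilde\varphi_j .
\]
Then $Ta_l-\omega_l$ is affine and vanishes at both ends, so $Ta_l=\omega_l$ on $\mathcal W_B$. Outside $\mathcal W_B$, $a_l=0$. Lemma~\ref{l:aux}(i) and (iii) give the required properties. \qed

\subsection{Proofs of Corollaries~\ref{c:cont} and~\ref{c:free}}

In Corollary~\ref{c:cont}, $Q(\cdot,w)$ is continuous. All linear combinations of the regressors are then continuous in the rank, which rules out (S1).

In Corollary~\ref{c:free}, both listed regressions preserve monotonicity under any distribution. Conversely, all the distributions considered have the same cone $K$, and hence the same basis \eqref{eq:cond}. If $k=1$ there is nothing more to prove. If $k\ge2$, the regressors form a single staircase, because there is only one control value. Its jumps cut the line into bins. The bins, labels, and jump sizes are the same for all the distributions, and the gaps $t_{i+1}-t_i$ are the bin probabilities.

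Fix $j$, and take a jump $i$ labeled $j$ with a neighbor labeled $l\ne j$. Multiply the probability of the bin between them by $\varepsilon$, and renormalize. As $\varepsilon\downarrow0$, this gap tends to zero. Every other gap, and the value of $\bar\omega$ at every jump, has a positive finite limit. So the left side of \eqref{eq:bal} diverges at $(i,l)$, and stays bounded at $(i'',l)$ for any other jump $i''$ labeled $j$. But by \eqref{eq:bal} their ratio is the constant $d_i/d_{i''}$. Hence each regressor jumps only once. \qed

\subsection{Proof of Proposition~\ref{p:inf}}

For any $\psi$ as in the statement, Lemma~\ref{l:aux}(iv) shows that $\mu$ has the same null sets as $d\psi\,\Pr(W\in dw)$. So $J$ is well defined and injective on $L^\infty(\mu)$. By Lemma~\ref{l:aux}(iii) and linearity,
\begin{equation}\label{eq:JJ}
\ip{Jf}{J\tilde f}=\int f\,R\tilde f\,d\mu,\qquad J1=\psi,\qquad R1=1 .
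\end{equation}

\emph{Part (i), necessity.} The projection $P$ preserves $K\cap(-K)=L^2(W)$. Being self-adjoint, it also preserves $H$. So $V=\Gamma\oplus M$ with $\Gamma\subseteq L^2(W)$ and $M\subseteq H$. Assume $M\ne\{0\}$, since otherwise $\psi=0$ works.

Let $\psi_0=U-1/2$, or $\psi_0=X-E[X\mid W]$ if $X\in V$, and set $\psi=P\psi_0\in M\cap K$. In the second case $\psi=\psi_0$. Suppose $g\in H$ and $C\psi_0\pm g\in K$ for some constant $C$. Then $C\psi\pm Pg\in K$, so $Pg=Jf$ with $|f|\le C$ by the Radon--Nikodym theorem. Such $g$ include the centered Lipschitz functions of $(U,W)$, respectively $(X,W)$, so their closure contains $M$. Hence $M\cap JL^\infty(\mu)$ is dense in $M$.

The same argument, with $\psi$ in place of $\psi_0$, shows that $PJf=J\mathcal Ef$ for a linear map $\mathcal E$ on $L^\infty(\mu)$. This map is positive and idempotent, and $\mathcal E1=1$. By \eqref{eq:JJ},
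\[
\int\mathcal Ef\,d\mu=\ip{PJf}{\psi}=\ip{Jf}\psi=\int f\,d\mu .
\]
So $\mathcal E$ extends to a contraction of $L^1(\mu)$. On a finite measure space, an idempotent linear contraction of $L^1$ that fixes constants is a conditional expectation (Douglas, 1965). Thus $\mathcal E=E_\mu[\cdot\mid\mathcal G]$ for some $\mathcal G$, and \eqref{eq:V} follows. For $\tilde f\in L^\infty(\mathcal G,\mu)$ and any bounded $f$,
\[
\int f\,R\tilde f\,d\mu=\ip{PJf}{J\tilde f}=\int(\mathcal Ef)R\tilde f\,d\mu=\int f\,\mathcal ER\tilde f\,d\mu .
\]
Hence $R\tilde f=\mathcal ER\tilde f$, which is the invariance condition.

\emph{Part (i), sufficiency.} Let $M$ be the closure in \eqref{eq:V}, and $\mathcal E=E_\mu[\cdot\mid\mathcal G]$. By \eqref{eq:JJ} and invariance, $Jf-J\mathcal Ef$ is orthogonal to $V$. This proves \eqref{eq:ce}. Let $a\in K^*$, so that $Pa\in M$. For bounded $f\ge0$,
\[
E\left[\int T(Pa)\,f\,d\psi\right]=\ip{Pa}{Jf}=\ip a{J\mathcal Ef}\ge0 .
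\]
So for almost every $w$, $T(Pa)\ge0$ on $\supp d\psi$. Every member of $M$ is constant on each component of the complement of $\supp d\psi$, so $T(Pa)$ is affine there. Hence $T(Pa)\ge0$ everywhere. Thus $PK^*\subseteq K^*$, and $PK\subseteq K$ by duality.

\emph{Part (ii).} Projections onto an increasing sequence of subspaces converge strongly, and $K$ is closed. This proves sufficiency.

For necessity, take $M$ and $\psi$ from part (i), and let $S=\supp d\psi$. Put $\chi_s=\ind{U\ge s}-(1-s)$ and $v_s=P\chi_s\in M\cap K$. Then $\ip a{v_s}=Ta(s)$ for $a\in M$.

Let $a\in M$. Since $P$ preserves $K^*$, we have $T(Pa^\oplus)\ge\max\{Ta,0\}=Ta^\oplus$. Also $Pa^\oplus-a^\oplus$ is orthogonal to $\psi$. By Lemma~\ref{l:aux}(iii), $T(Pa^\oplus)=(Ta)_+$ on $S$.

It follows that if $s\in S$ and $t\in\supp dv_s$, then $v_t$ is a multiple of $v_s$. Otherwise some $a\in M$ has $Ta(s)=0$ and $Ta(t)=1$, and then
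\[
0=T(Pa^\oplus)(s)=\ip{a^\oplus}{v_s}=\int(Ta)_+\,dv_s>0 .
\]

Choose $s_1,s_2,\dots$ dense in $S$. Let $M_n=\operatorname{span}(v_{s_1},\dots,v_{s_n})$ and $D_n=\bigcup_{i\le n}\supp dv_{s_i}$. Let $\mathcal B_n$ consist of the members of $H$ that are constant on each component of $(0,1)\setminus D_n$. It is the closed span of $\{\chi_t\colon t\in D_n\}$: if $a\in\mathcal B_n$ is orthogonal to these functions, then $Ta$ vanishes on $D_n$ and is affine elsewhere, so $a=0$. Consequently $P\mathcal B_n\subseteq M_n\subseteq\mathcal B_n$.

So $P$ commutes with the projection onto $\mathcal B_n$, and their product is the projection onto $V\cap\mathcal B_n=M_n$. The projection onto $\mathcal B_n$ subtracts the mean and averages over intervals, so it preserves $K$. Hence $\Gamma\oplus M_n$ is sign-preserving, and Proposition~\ref{p:ols} applies to it. Finally, if $a\in M$ is orthogonal to every $M_n$, then $Ta$ vanishes on $S$ and is affine elsewhere, so $a=0$. Thus $\bigcup_nM_n$ is dense in $M$. \qed

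\subsection{Proof of Corollary~\ref{c:gauss}}

All three subspaces are sign-preserving. For the second, the projection is $E[g]+\{g(x)-g(-x)\}/2$.

Conversely, apply Proposition~\ref{p:inf}(i) with $\psi=X$. On the scale of $x$, $\bar\omega=\Phi'$ and $\mu=N(0,1)$. By Lemma~\ref{l:aux}(iv) and \eqref{eq:JJ}, $R$ is a Markov kernel that is symmetric with respect to $\mu$. It is therefore a self-adjoint contraction of $L^2(\mu)$, and by invariance it commutes with $\mathcal E$.

The Hermite polynomials satisfy $H_{n+1}'=(n+1)H_n$ and $\int_x^\infty H_{n+1}\,d\Phi=H_n(x)\Phi'(x)$. So $RH_n=H_n/(n+1)$. They form an orthogonal basis and these eigenvalues are distinct. Hence $\mathcal EH_n$ equals $H_n$ or $0$ for each $n$.

If $\mathcal EH_n=0$ for all $n\ge1$, then $\mathcal G$ is trivial. Otherwise some $H_n$ with $n\ge1$ is $\mathcal G$-measurable, and so is $H_n^2$. Since $E[H_n^2H_2]=2n\cdot n!\ne0$, we get $\mathcal EH_2=H_2$, so $|X|$ is $\mathcal G$-measurable. If no odd $H_n$ is $\mathcal G$-measurable, then $\mathcal G=\sigma(|X|)$. If one is, then so is $X$, because $x/H_n(x)$ is even. By \eqref{eq:V}, these three $\sigma$-fields give the three subspaces. \qed

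\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Aliprantis, C. D., and R. Tourky (2007). \emph{Cones and Duality}. American Mathematical Society.

Blandhol, C., J. Bonney, M. Mogstad, and A. Torgovitsky (2022). When is TSLS actually LATE? NBER Working Paper 29709.

Bousquet, P. (2025). Uncovering nonlinearities with regression anatomy. Working paper.

Caravello, T. E., and P. Martínez Bruera (2024). Disentangling sign and size non-linearities. Working paper, MIT.

Chalmers, B. L., and M. P. Prophet (1998). Existence of shape-preserving $A$-action operators. \emph{Rocky Mountain Journal of Mathematics} 28.

David, J. M., R. Giacomini, X. Jiao, and W. Wang (2026). Causal state-dependent local projections. arXiv:2605.05404.

Douglas, R. G. (1965). Contractive projections on an $L_1$ space. \emph{Pacific Journal of Mathematics} 15, 443--462.

Goldsmith-Pinkham, P., P. Hull, and M. Kolesár (2024). Contamination bias in linear regressions. \emph{American Economic Review} 114, 4015--4051.

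Hines, O., K. Diaz-Ordaz, and S. Vansteelandt (2023). Optimally weighted average derivative effects. arXiv:2308.05456.

Kemeny, J. G., and J. L. Snell (1960). \emph{Finite Markov Chains}. Van Nostrand.

Kitagawa, T., W. Wang, and M. Xu (2025). Nonlinearity in dynamic causal effects: Making the bad into the good, and the good into the great? arXiv:2504.01140.

Kolesár, M., and M. Plagborg-Møller (2025). Dynamic causal effects in a nonlinear world: The good, the bad, and the ugly. \emph{Journal of Business \& Economic Statistics} 43, 737--754. arXiv:2411.10415.

Kunievsky, N. (2025). Linear regression in a nonlinear world. arXiv:2512.13645.

Mupasiri, D., and M. P. Prophet (2010). On the difficulty of preserving monotonicity via projections and related results. \emph{Jaen Journal on Approximation} 2.

Rambachan, A., and N. Shephard (2021). When do common time series estimands have nonparametric causal meaning? Working paper, Harvard University.

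Walsh, J. B. (1975). Functions of Brownian motion. \emph{Proceedings of the American Mathematical Society} 49, 227--231.

When Are Local Projection Weights Optimal? (2026). arXiv:2612.33892.

Winkler, V. (2026). State-dependent local projections and vector autoregressions. arXiv:2601.01622.

Yitzhaki, S. (1996). On using linear regressions in welfare economics. \emph{Journal of Business \& Economic Statistics} 14, 478--486.

Yu, F. (2026). Identification and estimation of optimal continuous treatment effects. arXiv:2609.19031.

\endgroup
\end{document}
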